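\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}{Claim}[section]
\newtheorem{observation}{Observation}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\newcommand{\cP}{\mathcal{P}}
\newcommand{\sm}{\setminus}

\title{Equitable coloring of planar graphs of girth six}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An equitable coloring of a graph is a proper coloring in which any two color classes differ in size by at most one, and $\chi_{eq}^*(G)$ is the least $m$ such that $G$ has an equitable $k$-coloring for every $k\ge m$. We prove that $\chi_{eq}^*(G)\le 4$ for every planar graph $G$ with minimum degree at least two and girth at least $6$. This was previously known for girth at least $10$. Neither the girth nor the number of colors can be lowered. More generally, for $k\ge 4$, an $n$-vertex planar graph of girth at least $6$ is equitably $k$-colorable if and only if each of its vertices lies in an independent set of size at least $\lfloor n/k\rfloor$.
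\end{abstract}

\maketitle

\section{Introduction}
When conflicting jobs are assigned to time slots, it is often desirable that all slots carry nearly the same load. Equitable coloring expresses this requirement. A \emph{$k$-coloring} of a graph $G$ is a partition of $V(G)$ into $k$ independent sets, possibly empty, called its \emph{classes}. It is \emph{equitable} if any two classes differ in size by at most one. An equitably $k$-colorable graph need not be equitably $(k+1)$-colorable. One therefore studies the \emph{equitable chromatic threshold} $\chi_{eq}^*(G)$, the least $m$ such that $G$ has an equitable $k$-coloring for every $k\ge m$.

The Hajnal--Szemer\'edi theorem \cite{HS70} states that $\chi_{eq}^*(G)\le\Delta(G)+1$. Chen, Lih and Wu \cite{CLW94} conjectured a Brooks-type refinement, a proof of which has recently been announced \cite{CLWproof}.

Sparse graphs often need far fewer colors. Let $\alpha_v(G)$ be the largest size of an independent set containing the vertex $v$. If an $n$-vertex graph $G$ is equitably $k$-colorable, then
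\begin{equation}\label{eq:nec}
\alpha_v(G)\ge\lfloor n/k\rfloor\qquad\text{for every }v\in V(G).
\end{equation}
For forests and $k\ge3$ this condition is also sufficient \cite{CL94,MTK94,Chang09}. Cranston and Mahmoud \cite{CM25} proved that it is sufficient for outerplanar graphs when $k\ge6$, and they characterized the equitably $k$-colorable planar graphs when $k\ge40$. For planar graphs with $\delta(G)\ge2$, Wu and Wang \cite{WW08} showed that $\chi_{eq}^*(G)\le4$ if the girth $g(G)$ is at least $14$, and that $\chi_{eq}^*(G)\le3$ if it is at least $26$. Both bounds were later lowered.

\begin{theorem}[Luo, Sereni, Stephens and Yu \cite{LSSY}]\label{thm:LSSY}
A planar graph $G$ with $\delta(G)\ge2$ satisfies\\
(a) $\chi_{eq}^*(G)\le4$ if $g(G)\ge10$;\\
(b) $\chi_{eq}^*(G)\le3$ if $g(G)\ge14$.
\end{theorem}

The same authors asked for the best possible girth in each part. Kierstead, Kostochka and Xiang \cite{KKX24} proved that a graph with minimum degree at least two is equitably $4$-colorable if every vertex set $A$ spans at most $(5|A|+2)/4$ edges, and equitably $3$-colorable if every $A$ spans at most $(7|A|+2)/6$ edges. Their bounds are sharp and extend to list coloring, but for planar graphs they again correspond to girths $10$ and $14$.

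In this paper we determine the best possible girth in part (a). We obtain it from a characterization that needs no assumption on the degrees.

\begin{theorem}\label{thm:char}
Let $k\ge4$, and let $G$ be an $n$-vertex planar graph with $g(G)\ge6$. Then $G$ is equitably $k$-colorable if and only if \eqref{eq:nec} holds.
\end{theorem}

\begin{theorem}\label{thm:main}
Every planar graph $G$ with $\delta(G)\ge2$ and $g(G)\ge6$ satisfies $\chi_{eq}^*(G)\le4$.
\end{theorem}

Theorem~\ref{thm:main} fails for girth $5$. Take $r$ disjoint $5$-cycles, and join a new vertex $v$ to each of their vertices by a path of length two. The resulting graph is planar, and it has minimum degree $2$, girth $5$ and $10r+1$ vertices. Since $\alpha_v=2r+1$, it has no equitable $4$-coloring when $r\ge4$.

The bound $4$ cannot be lowered either. Use $7$-cycles instead, and join $v$ only to three pairwise nonadjacent vertices of each. This graph has girth $6$ and $10r+1$ vertices, and $\alpha_v=3r+1$, so it has no equitable $3$-coloring when $r\ge5$. Hence the best possible girth in Theorem~\ref{thm:LSSY}(b) lies between $7$ and $14$. We do not improve the upper bound $14$, and that half of the question remains open.

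Finally, Theorem~\ref{thm:char} is false for $k=3$, however large the girth. Attach two leaves to each vertex of a cycle of odd length $g$, and add a disjoint star $K_{1,3g+2}$. This graph has $6g+3$ vertices and satisfies \eqref{eq:nec} with $k=3$. However, only one independent set of size $2g+1$ contains the center of the star, and it misses the odd cycle.

\section{Preliminaries}
We write $\cP$ for the class of planar graphs of girth at least $6$, forests included. For a vertex set $X$, let $e(X)$ be the number of edges inside $X$, let $d(X)$ be the sum of the degrees of its vertices, and let $\alpha(X)$ be the largest size of an independent subset of $X$. We abbreviate $X\cup\{x\}$ and $X\sm\{x\}$ to $X+x$ and $X-x$. By Euler's formula, a graph $G\in\cP$ with $n\ge1$ vertices satisfies
\begin{equation}\label{eq:euler}
|E(G)|\le\tfrac32(n-1),\qquad\text{and}\qquad |E(G)|\le\tfrac32n-3\quad\text{if }n\ge4 .
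\end{equation}
So every nonempty graph in $\cP$ has a vertex of degree at most $2$, and every graph in $\cP$ is $3$-colorable. Applying this to the non-neighbors of a vertex $v$ gives
\begin{equation}\label{eq:alpha}
3\alpha_v(G)\ge n+2-d(v).
\end{equation}

The main case of Theorem~\ref{thm:char} is $k=4$ and $n=4s$. Unlike the proofs in \cite{LSSY,KKX24}, ours is mostly global. We start from a $3$-coloring and look for an independent set of size $s$ whose removal leaves at most $3s$ edges. What remains is then so sparse that the only obstacle to an equitable $3$-coloring is a color class that cannot be enlarged to size $s$. The lemmas of this section make this precise. Throughout, $s$ denotes the intended size of a class.

\begin{lemma}\label{le:two}
A bipartite graph with $2s$ vertices and at most $s$ edges is equitably $2$-colorable.
\end{lemma}
\begin{proof}
If a class of a $2$-coloring has more than $s$ vertices, then it contains an isolated vertex. Move this vertex to the other class, and repeat.
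\end{proof}

\begin{lemma}\label{le:move}
Let $G\in\cP$, and let $X$ and $Y$ be disjoint vertex sets such that $G[Y]$ is bipartite, $X\ne\emptyset$ and $|X|\ge e(Y)$. Then $G[Y+x]$ is bipartite for some $x\in X$.
\end{lemma}
\begin{proof}
Otherwise each $x\in X$ can be assigned to a component of $G[Y]$ in which it has two neighbors. Let $K$ be the vertex set of a component, and suppose that the set $X_K$ assigned to it is nonempty. Then $K\cup X_K$ spans a cycle, so \eqref{eq:euler} gives $e(K)+2|X_K|\le\frac32(|K|+|X_K|)-3$. As $|K|\le e(K)+1$, we get $|X_K|\le e(K)-3$. Summing over these components yields $|X|<e(Y)$, a contradiction.
\end{proof}

\begin{definition}
Let $H$ be a graph with $3s$ vertices. A set of vertices is \emph{extendable in $H$} if it is contained in an independent set of $H$ of size at least $s$.
\end{definition}

\begin{lemma}\label{le:three}
Let $H\in\cP$ have $3s$ vertices. Then $H$ is equitably $3$-colorable if either\\
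(a) $|E(H)|\le3s$ and $H$ has a $3$-coloring whose classes are all extendable; or\\
(b) $|E(H)|\le2s$.
\end{lemma}
\begin{proof}
(a) If two classes have fewer than $s$ vertices, enlarge one of them to size exactly $s$, taking vertices from the other classes. The second remains extendable and smaller than $s$, so the third is larger than $s$. Thus we may assume that the classes are $M,S,T$, where $M$ is extendable and $|S|,|T|\ge s$.

There is an independent set $V_1\supseteq M$ of size $s$, and by symmetry we may assume that $|T\sm V_1|\ge s$. Subject to these conditions, choose $V_1$ so that $V_3=T\sm V_1$ is smallest, and let $V_2=S\sm V_1$. We may assume that $|V_3|>s$. Then $|V_2|<s$, so $V_1$ contains a vertex of $S$. Every vertex of $V_3$ has a neighbor in $V_1$, since otherwise it could replace that vertex in $V_1$.

Move the vertices of $V_3$ that have no neighbor in $V_2$ to $V_2$, one at a time. We are done if $|V_3|$ reaches $s$. Otherwise we obtain an independent set $X$ with $|X|>s$, all of whose vertices have degree at least $2$, such that $H-X$ is bipartite. As long as $|X|\ge s$, the graph $H-X$ has at most $3s-2|X|\le s$ edges. So by Lemma~\ref{le:move} we can remove vertices from $X$, keeping $H-X$ bipartite, until $|X|=s$. Now apply Lemma~\ref{le:two} to $H-X$.

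(b) A maximal independent set with fewer than $s$ vertices would be incident with more than $2s$ edges. Hence every independent set is extendable, and (a) applies.
\end{proof}

\begin{lemma}\label{le:hole}
Let $a,b\ge0$ be integers, and let $H\in\cP$ be bipartite with parts $A$ and $B$, where $|A|=2a+b$ and $|B|=a+2b$. Then $H$ has an independent set with $a$ vertices in $A$ and $b$ vertices in $B$.
\end{lemma}
\begin{proof}
By symmetry, assume that $a\le b$. Repeat the following step $a$ times: select a vertex of least current degree in what is left of $A$, and delete it together with its neighbors. It suffices to show that at most $a+b$ vertices of $B$ are deleted. This is clear if every selected vertex has current degree at most $2$.

Otherwise consider the last selection of a vertex of degree $d\ge3$. Suppose that it is preceded by $i$ steps, which deleted $c$ vertices of $B$. At this moment the parts have sizes $p=2a+b-i\ge2$ and $q=a+2b-c$. By \eqref{eq:euler} we have $dp<\frac32(p+q)$, so $q-p>\frac23(d-3)p\ge d-3$. Hence $b-a+i-c\ge d-2$. The number of vertices deleted from $B$ is therefore at most $c+d+2(a-i-1)\le a+b-i$.
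\end{proof}

\section{Reduction lemmas for equitable 4-coloring}
In this section $G\in\cP$ has $4s$ vertices, where $s\ge1$, so that $|E(G)|\le6s-3$. The first two lemmas give sufficient conditions for an equitable $4$-coloring. The third provides the $3$-coloring from which the main proof starts.

\begin{lemma}[A vertex of large degree]\label{le:heavy}
If some vertex $v$ has $d(v)\ge s$ and $\alpha_v(G)\ge s$, then $G$ is equitably $4$-colorable.
\end{lemma}
\begin{proof}
Among the independent sets of size $s$ containing $v$, choose $I$ with $d(I)$ largest, and let $H=G-I$. The closed neighborhoods in $H$ of the neighbors of $v$ are pairwise disjoint, and every maximal independent set of $H$ meets each of them. So every independent set of $H$ is extendable. By Lemma~\ref{le:three}(a), it remains to show that $|E(H)|\le3s$.

Let $L$ be the set of vertices of $I-v$ of degree at most $1$, and let $U$ be the set of vertices of $H$ with no neighbor in $I$. Then
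\[
d(I)\ge3s-2-2|L|+d(L)\qquad\text{and}\qquad d(I)\ge3s-|U|.
\]
If $L=\emptyset$, the first inequality suffices. Otherwise the choice of $I$ implies that every vertex of $U$ has degree at most $1$. Applying \eqref{eq:euler} to $G-(L\cup U)$ gives
\[
|E(G)|\le\tfrac32(4s-|L|-|U|-1)+d(L)+|U|.
\]
Subtracting the average of the two lower bounds on $d(I)$, we obtain $|E(H)|\le3s-\frac12(1+|L|-d(L))<3s$.
\end{proof}

\begin{lemma}[Three large classes]\label{le:large}
If $G$ has a $3$-coloring whose classes all have at least $s$ vertices, then $G$ is equitably $4$-colorable.
\end{lemma}
\begin{proof}
Choose such a coloring $V_1,V_2,V_3$ with $V_1$ smallest. Let the sizes be $s+r$, $s+a$ and $s+b$, so that $r+a+b=s$ and $r\le s/3$. Let $M$ consist of $r$ vertices of least degree in $V_1$, and let $d$ be the largest degree in $M$, with $d=0$ if $r=0$. Put $I=V_1\sm M$ and $H=G-I$. Then $|E(H)|\le(6-d)s$, and it suffices to color $H$ equitably with three colors.

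If $d\ge4$, apply Lemma~\ref{le:three}(b). If $d=3$, then at least $3s-4r\ge2(s-r)$ vertices of $V_2\cup V_3$ have no neighbor in $M$. At least $s-r$ of them lie in the same class, so $M$ is extendable in $H$, and Lemma~\ref{le:three}(a) applies.

Suppose that $d\le2$. By the minimality of $V_1$, each vertex of $M$ has exactly one neighbor in each of $V_2$ and $V_3$. Discard $r$ vertices from each of these classes, including all neighbors of $M$. The remaining sets have sizes $2a+b$ and $a+2b$. By Lemma~\ref{le:hole} they contain an independent set $J$ with $a$ vertices in $V_2$ and $b$ vertices in $V_3$. The required classes are $M\cup J$, $V_2\sm J$ and $V_3\sm J$.
\end{proof}

Call a $3$-coloring of $G$ \emph{moderate} if each class has at most $2s-1$ vertices. An analogue of the next lemma for $4$-colorings of arbitrary planar graphs was proved by Kawarabayashi, Yoneda and Yoneda \cite{KYY26}.

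\begin{lemma}\label{le:moderate}
If $s\ge2$ and $\Delta(G)<s$, then $G$ has a moderate $3$-coloring.
\end{lemma}
\begin{proof}
Suppose that a $3$-coloring has a class $X$ with $|X|\ge2s$, and let $Y=V(G)\sm X$. Some vertex can be moved from $X$ to $Y$ so that $G[Y]$ stays bipartite. Indeed, any vertex of degree at most $1$ will do, and if $X$ has none, then $e(Y)\le6s-3-2|X|<|X|$ and Lemma~\ref{le:move} applies. Repeat this until $|X|=2s-1$ and $|Y|=2s+1$, and take a $2$-coloring of $G[Y]$. If one of its classes has at most one vertex, then the other contains at least $2s-(s-1)>2$ isolated vertices of $G[Y]$. So we can arrange that both classes have at least two vertices, and hence at most $2s-1$.
\end{proof}

\section{Equitable 4-coloring}
This section is devoted to the main case of Theorem~\ref{thm:char}.

\begin{theorem}\label{thm:four}
If $G\in\cP$ has $4s$ vertices and $\alpha_v(G)\ge s$ for every vertex $v$, then $G$ is equitably $4$-colorable.
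\end{theorem}

\noindent\textbf{Proof of Theorem~\ref{thm:four}.}
Take a counterexample $G$ with $s$ smallest. Clearly $s\ge2$, and Lemma~\ref{le:heavy} gives $\Delta(G)\le s-1$. We need just one local reduction, of a standard type (see \cite{Pel04,KKX24}).

\begin{claim}\label{cl:local}
Every vertex of degree $1$ or $2$ has a neighbor of degree at least $3$.
\end{claim}
\begin{proof}
Suppose that $v_1$ violates the claim. List $v_1$ and then its neighbors. Complete the list to $Q=\{v_1,v_2,v_3,v_4\}$ by repeatedly adding a vertex that has at most two unlisted neighbors. Then $v_i$ has at most $i-1$ neighbors outside $Q$. By \eqref{eq:alpha} and $\Delta(G)\le s-1$, the graph $G-Q$ satisfies the hypothesis of the theorem with $s-1$ in place of $s$, so it has an equitable $4$-coloring. We can extend this coloring by giving $v_4,v_3,v_2,v_1$, in this order, four different colors, a contradiction.
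\end{proof}

By Lemmas~\ref{le:moderate} and~\ref{le:large}, $G$ has a moderate coloring, and every such coloring has a class of size less than $s$. Choose a moderate coloring $D,S,T$ with $|D|<s$ so that $|D|$ is largest and, subject to this, $d(D)$ is largest. In a moderate coloring with a class of size exactly $s$, the other two classes are larger than $s$, which Lemma~\ref{le:large} excludes. Therefore:
\begin{itemize}
\item[$(*)$] no moderate coloring has a class $D^*$ with $|D|<|D^*|\le s$, or with $|D^*|=|D|$ and $d(D^*)>d(D)$.
\end{itemize}
Write $|D|=s-t$ and $R=S\cup T$. Then $t\ge1$, $|R|=3s+t$ and $|S|,|T|\ge s+t+1$.

For $x\in R$, let $j(x)$ be the number of neighbors of $x$ in $D$. By $(*)$, we have $j(x)\ge1$. Call $x$ \emph{private} if $j(x)=1$, and let $p(w)$ be the number of private neighbors of $w\in D$. We shall exchange vertices of $D$ for their private neighbors, much as solo neighbors are used by Kierstead and Kostochka \cite{KK08}. With $q=\sum_{x\in R}(j(x)-1)$, we have
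\begin{equation}\label{eq:budget}
q+e(R)=|E(G)|-|R|\le3s-t-3.
\end{equation}

Our first goal is to show that $p(w)\le t$ for every $w\in D$. Until this is done, assume that $|S|\le|T|$. Then $|S|\le2s-2$, since otherwise $|D|=2$, and two vertices of degree less than $s$ cannot dominate $R$.

\begin{claim}\label{cl:few}
Suppose that $|T|=2s-1$ and that $p(w)\ge2t+2$ for some $w\in D$. Then at most $t$ vertices of $D$ have a private neighbor but no neighbor in $T$.
\end{claim}
\begin{proof}
Suppose that $z_1,\ldots,z_{t+1}$ are such vertices, with private neighbors $y_1,\ldots,y_{t+1}\in S$. Let $P_1$ be a largest set of at most $t+1$ private neighbors of $w$ in $S$, and let $c=t+1-|P_1|$. If $c>0$, then $w$ has at least $2t+2-|P_1|\ge2c$ private neighbors in $T$; in particular, $w$ is none of the $z_i$. Each $y_i$ is adjacent to at most one neighbor of $w$. So there is a set $P_2\subseteq T$ of $c$ private neighbors of $w$ with no edge to $\{y_1,\ldots,y_c\}$.

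Let $W=\{w,z_1,\ldots,z_c\}$ and $P=P_1\cup P_2\cup\{y_1,\ldots,y_c\}$. Since $|S|=s+t+1$, the sets $(D\sm W)\cup P$ and $S\sm P$ are disjoint independent sets of size $s$. The remaining vertices form $W\cup(T\sm P)$, and every edge inside this set is incident with $w$. As $d(w)<s$, Lemma~\ref{le:two} completes an equitable $4$-coloring, a contradiction.
\end{proof}

Let $\Theta$ be the set of vertices $z\in D$ of degree $2$ that have a private neighbor $y_z$ of degree $2$. Each such $z$ lies on a path $x_zzy_zx'_z$ whose ends are in $R$ and, by Claim~\ref{cl:local}, have degree at least $3$. Put
\[
D'=D\sm\Theta\qquad\text{and}\qquad R'=R\sm\{y_z: z\in\Theta\}.
\]
All neighbors of vertices of $D'$ lie in $R'$. For $x\in R'$, let $j'(x)$ be the number of neighbors of $x$ in $D'$. A neighbor $x$ of $w\in D'$ is \emph{exclusive} if $j'(x)=1$. Every private neighbor of $w$ is exclusive. Call $w\in D'$ \emph{rich} if it has at least $t+1$ exclusive neighbors.

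Let $X$ be either a set of exclusive neighbors of one vertex $w\in D'$, or a single vertex $x\in R'$ with $j'(x)=0$. Put $\Theta_X=\{z\in\Theta:x_z\in X\}$. To \emph{absorb} $X$ means to make the following changes:
\begin{itemize}
\item give the color of $D$ to the vertices of $X$ and to $y_z$ for each $z\in\Theta_X$;
\item give each $z\in\Theta_X$ the former color of $y_z$;
\item in the first case, uncolor $w$.
\end{itemize}
Since $G$ has no cycle of length $3$ or $5$, we have $x'_z\notin X$ for $z\in\Theta_X$. So the new coloring is proper, and both neighbors of each $z\in\Theta_X$ now have the color of $D$. The sizes of the other two classes drop by $|X\cap S|$ and $|X\cap T|$.

\begin{claim}\label{cl:rich}
Every $x\in R'$ has $j'(x)\ge1$. Every rich vertex $w$ satisfies
\begin{equation}\label{eq:rich}
d(w)\ge3s-e(R)+t+2.
\end{equation}
\end{claim}
\begin{proof}
Absorbing a vertex $x$ with $j'(x)=0$ would contradict $(*)$. Now let $w$ be rich, and absorb $t+1$ of its exclusive neighbors. This turns $D$ into an independent set $I$ of size $s$. The graph $H=G-I$ has at most $e(R)+d(w)-t-1$ edges, and it has a $3$-coloring consisting of $\{w\}$ and two classes of size at least $s$. The vertex $w$ has at least $2s$ non-neighbors in $H$, so it has $s$ of them in one class. Thus $\{w\}$ is extendable. By Lemma~\ref{le:three}(a), $H$ must have more than $3s$ edges, which gives \eqref{eq:rich}.
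\end{proof}

\begin{claim}\label{cl:small}
Every $w\in D$ has $p(w)\le t$.
\end{claim}
\begin{proof}
Suppose that $p(w_0)\ge t+1$. Each $z\in\Theta$ has only one private neighbor, because $j'(x_z)\ge1$. So $w_0$ lies in $D'$ and is rich. Since $q\ge d(w_0)-p(w_0)$, inequalities \eqref{eq:budget} and \eqref{eq:rich} give $p(w_0)\ge2t+5$.

Call $w\in D'$ \emph{bad} if it is not rich, has at least one exclusive neighbor, and has at most one other neighbor. We first show that there are at most $t$ bad vertices, and that each has a non-exclusive neighbor.

Let $w$ be bad, and absorb the set $X$ of all its exclusive neighbors. This turns $D$ into a set $D^*$ with $|D^*|=|D|+|X|-1<s$. If $X=\{x\}$, then $d(w)\le2$, and we claim that $d(x)\ge3$. Otherwise, by Claim~\ref{cl:local}, both $w$ and $x$ have degree $2$ and the second neighbor of $x$ has degree at least $3$. That neighbor is in neither $D'$ nor $\Theta$, so $x$ is private and $w\in\Theta$, which is false. Hence either $|D^*|>|D|$, or $|D^*|=|D|$ and $d(D^*)>d(D)$. By $(*)$, the set $D^*$ is not a class of a moderate coloring.

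As $|S|\le2s-2$, it follows that $w$ cannot receive the color of $S$. So $w$ has a non-exclusive neighbor, and this neighbor lies in $S$. Thus $w$ can receive the color of $T$. The result is not moderate, so $|T|=2s-1$ and $X\subseteq S$. Moreover, $y_z\in S$ for every $z\in\Theta_X$, since otherwise giving $z$ the color of $S$ would make the coloring moderate. So no vertex of $\Theta_X+w$ has a neighbor in $T$. At least one of them has a private neighbor, because the vertices of $X$ are private if $\Theta_X=\emptyset$. The sets $\Theta_X+w$ are disjoint for different bad vertices $w$. By Claim~\ref{cl:few}, there are at most $t$ bad vertices.

We now count edges. Let $q'=\sum_{x\in R'}(j'(x)-1)$, and let $L$ be the set of vertices of $D'$ of degree at most $1$. The graph $G[D'\cup R']$ has $4s-2|\Theta|$ vertices and $|R|+q'+e(R)-2|\Theta|$ edges. After $L$ is deleted it still contains $w_0$ and its neighbors, so the second bound in \eqref{eq:euler} applies. It yields
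\[
e(R)\le3s-t-3-|\Theta|-q'-\sum_{w\in L}\bigl(\tfrac32-d(w)\bigr).
\]
Give each $w\in D'$ a charge of $\frac12$ for each of its non-exclusive neighbors, and an additional $\frac32-d(w)$ if $w\in L$. The total charge is at most $q'+\sum_{w\in L}(\frac32-d(w))$. A bad vertex has charge at least $\frac12$. A vertex of $D'$ that is neither rich nor bad has at least two non-exclusive neighbors or has no exclusive neighbor, and in both cases its charge is at least $1$. If $b$ is the number of rich vertices, then
\[
e(R)\le3s-t-3-\bigl(|D|-b-\tfrac t2\bigr)=2s-3+b+\tfrac t2 .
\]
By \eqref{eq:rich}, every rich vertex has degree at least $s+6-b$. Since $w_0$ is rich and $\Delta(G)\le s-1$, we have $7\le b\le|D|\le s-1$. Consequently $|E(G)|\ge b(s+6-b)\ge7(s-1)>6s$, a contradiction.
\end{proof}

From now on $S$ and $T$ play symmetric roles. For $W\subseteq D$, define
\[
P(W)=\{x\in R: N(x)\cap D\subseteq W\}\qquad\text{and}\qquad h(W)=\alpha(P(W))-|W|.
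\]
Thus $h(W)\ge t$ means that $D\sm W$ can be enlarged to an independent set of size $s$ by adding vertices of $R$. We next split $D$ into two parts that can both be enlarged in this way. The proof rounds a fractional partition, following the pipage method of Ageev and Sviridenko \cite{AS04} and the partition argument of Cs\'oka, Lo, Norin, Wu and Yepremyan \cite{CLNWY17}.

\begin{claim}\label{cl:split}
There is a set $W\subseteq D$ with $h(W)\ge t$ and $h(D\sm W)\ge t$.
\end{claim}
\begin{proof}
For $K\subseteq R$, let $\varphi(K)=\sum_{x\in K}(3-j(x))-e(K)$. Choose a smallest set $K$ maximizing $\varphi$. By \eqref{eq:budget},
\[
\varphi(K)\ge\varphi(R)=2|R|-q-e(R)\ge3s+3t+3 .
\]
Deleting any $x\in K$ decreases $\varphi$, so $j(x)+|N(x)\cap K|\le2$. Hence each component of $G[K]$ is either a single vertex $x$ with $j(x)\le2$, or an edge joining private neighbors of two different vertices of $D$. It follows that
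\[
h(W)\ge\ell(W):=|K\cap P(W)|-e(K\cap P(W))-|W|=\sum_{w\in W}a_w+\sum_{\{w,w'\}\subseteq W}c_{ww'} .
\]
Here $a_w+1$ is the number of private neighbors of $w$ in $K$. For $w\ne w'$, the integer $c_{ww'}$ is the number of common neighbors of $w$ and $w'$ in $K$, minus the number of edges of $G[K]$ between $N(w)$ and $N(w')$. We have $a_w\le t-1$ by Claim~\ref{cl:small}, and $c_{ww'}\le1$ since $G$ has no $4$-cycle. The pairs with $c_{ww'}\ne0$ form a planar graph on $D$, because $G$ contains a subdivision of this graph.

For $\xi\in[0,1]^D$, let $F(\xi)=\sum a_w\xi_w+\sum c_{ww'}\xi_w\xi_{w'}$. The function $F(\xi)-F(\mathbf 1-\xi)$ is affine. The coefficient of $\xi_w$ in it is $\omega_w=2a_w+\sum_{w'\ne w}c_{ww'}$, and
\begin{equation}\label{eq:omega}
|N(w)\cap K|-2\le\omega_w\le2(t-1)+|D|-1=s+t-3 .
\end{equation}
Start with all coordinates equal to $\frac12$, so that
\[
F(\xi)=F(\mathbf 1-\xi)=\tfrac14\varphi(K)-\tfrac12|D|\ge\tfrac14(s+5t+3).
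\]
A \emph{step} takes two non-integral coordinates $w,w'$ and a nonzero vector $(\lambda,\mu)$ with $\lambda\omega_w+\mu\omega_{w'}=0$. It moves $(\xi_w,\xi_{w'})$ in one of the directions $\pm(\lambda,\mu)$ until one of the two coordinates becomes integral. Steps preserve the equality $F(\xi)=F(\mathbf 1-\xi)$.

While at least five coordinates are non-integral, planarity gives two of them with $c_{ww'}=0$. Then $F$ is affine along the line in question, so some step does not decrease $F$. Once at most four coordinates are non-integral, we have
\[
F^*(\xi):=F(\xi)-\tfrac12\sum_{w\in D}\xi_w(1-\xi_w)\ge\tfrac14(s+5t+1).
\]
The second derivative of $F^*$ in the direction $(\lambda,\mu)$ is $\lambda^2+\mu^2+2c_{ww'}\lambda\mu$. This is nonnegative if $|c_{ww'}|\le1$. If $c_{ww'}\le-2$, then $\omega_w,\omega_{w'}\ge0$ by \eqref{eq:omega}, so we can choose $\lambda\mu\le0$, and it is again nonnegative. Thus, for any two non-integral coordinates, some step does not decrease $F^*$. We end with a point $\xi$ and a vertex $w\in D$ such that all coordinates other than $\xi_w$ are integral and
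\[
F(\xi)=F(\mathbf 1-\xi)\ge t-1+\gamma,\qquad\text{where }\gamma=\tfrac14(s+t+5)>1 .
\]

Let $A$ and $B$ be the sets of vertices of $D-w$ with coordinates $1$ and $0$, respectively. Put $m_A=\ell(A+w)-\ell(A)$ and $m_B=\ell(B+w)-\ell(B)$. Then $m_A+m_B=\omega_w$, and
\begin{align*}
F(\xi)&=\ell(A)+\xi_wm_A=\ell(A+w)-(1-\xi_w)m_A,\\
F(\mathbf 1-\xi)&=\ell(B)+(1-\xi_w)m_B=\ell(B+w)-\xi_wm_B .
\end{align*}
If $W=A$ does not satisfy the claim, then $\xi_wm_A\ge\gamma$ or $\xi_wm_B\le-\gamma$. If $W=B$ does not satisfy it, then $(1-\xi_w)m_B\ge\gamma$ or $(1-\xi_w)m_A\le-\gamma$. Suppose that both fail. Comparing signs leaves two possibilities. In the first, $\xi_wm_A\ge\gamma$ and $(1-\xi_w)m_B\ge\gamma$, so $\omega_w\ge4\gamma>s+t$. In the second, $m_A,m_B\le-\gamma$, so $\omega_w<-2$. Both contradict \eqref{eq:omega}.
\end{proof}

\begin{claim}\label{cl:tight}
There are a set $W\subseteq D$ with $h(D\sm W)\ge t$, a vertex $w\in W$, and an independent set $P\subseteq P(W)$ of size $|W|+t$, such that the set $U$ of vertices of $P(W)\sm P$ with no neighbor in $P$ satisfies $U\subseteq N(w)$ and $|U|\le t+3$.
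\end{claim}
\begin{proof}
Consider the sets $W$ satisfying Claim~\ref{cl:split}. They are nonempty, and their family is closed under taking complements in $D$. If one of them has $h(W)=t$, let $P$ be a largest independent subset of $P(W)$. Then $U=\emptyset$, and any $w\in W$ will do.

Otherwise take a smallest such $W$. Let $X$ be the set of non-private vertices of $P(W)$, and let $m$ be the number of edges between $W$ and $X$. Then $2|X|\le m<\frac32(|W|+|X|)$, so $m<6|W|$. Choose $w\in W$ with at most five neighbors in $X$. By Claim~\ref{cl:small}, it has at most $t+5$ neighbors in $P(W)$. Since $h((D\sm W)+w)\ge h(D\sm W)-1\ge t$, the minimality of $W$ gives $h(W-w)<t$. As $P(W-w)=P(W)\sm N(w)$, every independent subset of $P(W)$ of size $|W|+t$ contains at least two neighbors of $w$. Let $P$ be such a subset with the fewest neighbors of $w$. A vertex of $U\sm N(w)$ could replace one of them, so $U\subseteq N(w)$, and hence $|U|\le t+5-2$.
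\end{proof}

Fix $W$, $w$, $P$ and $U$ as in Claim~\ref{cl:tight}. The set $I=(D\sm W)\cup P$ is independent and has size $s$. Every vertex of $R\sm(P\cup U)$ has a neighbor in $I$, and every vertex of $P$ has a neighbor in $W$. Thus $d(I)\ge|R|-|U|\ge3s-3$, and $H=G-I$ has at most $3s$ edges. The sets $W$, $S\sm P$ and $T\sm P$ form a $3$-coloring of $H$. The class $W$ is extendable in $H$, because $h(D\sm W)\ge t$ and $P(D\sm W)$ is disjoint from $P$. By Lemma~\ref{le:three}(a) and symmetry, we may therefore assume that $S\sm P$ is not extendable in $H$.

Since $|S|\ge s$, there is an independent set $J$ of size $s$ with $S\sm P\subseteq J\subseteq S\cup(T\sm P)$. Choose it so that $Y=J\cap P$ is smallest. Then $Y\ne\emptyset$, because $S\sm P$ is not extendable. Let $T^*=T\sm(P\cup J)$, so that
\[
|T^*|=|R|-|P|-|J\sm Y|=2s-|W|+|Y|.
\]
Let $C$ be the set of vertices of $T^*$ that are not private or have a neighbor in $P$.

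\begin{claim}\label{cl:C}
$|C|\le s-t-3$.
\end{claim}
\begin{proof}
Each $x\in T^*$ has a neighbor in $S\sm P$ or two neighbors in $Y$, since otherwise it could replace a vertex of $Y$ in $J$. Hence
\[
\sum_{x\in T^*}\bigl(j(x)-1+|N(x)\cap S|\bigr)\ge|T^*|+|C|.
\]
Let $W_0$ be the set of vertices of $W$ with no neighbor in $J\sm Y$. The set $(J\sm Y)\cup W_0$ is independent in $H$ and contains $S\sm P$, so $|W_0|\le|Y|-1$. Since $U\subseteq N(w)$, each $x\in J\sm Y$ has a neighbor in $I+w$. Therefore
\[
\sum_{x\in J\sm Y}\bigl(j(x)-1+|N(x)\cap P|\bigr)\ge\sum_{x\in J\sm Y}|N(x)\cap(W-w)|\ge|W|-|W_0|-1\ge|W|-|Y|.
\]
The sets $T^*$, $J\sm Y$ and $P$ are pairwise disjoint, so no edge of $G[R]$ is counted twice on the two left-hand sides. Adding the inequalities gives $q+e(R)\ge2s+|C|$, and the claim follows from \eqref{eq:budget}.
\end{proof}

We take $J$ as one color class, and it remains to compensate $I$ for the loss of $Y$. For $A\subseteq D\sm W$, let $Z(A)$ be the set of vertices of $T^*\sm C$ whose unique neighbor in $D$ lies in $W\cup A$. By Claim~\ref{cl:C},
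\[
|Z(D\sm W)|=|T^*|-|C|\ge|D\sm W|+|Y|.
\]
Choose a minimal set $A$ with $|Z(A)|\ge|A|+|Y|$, and a subset $Z\subseteq Z(A)$ of size $|A|+|Y|$. Then $|Z(A)\sm Z|\le t+3$. Indeed, if $A=\emptyset$ then $Z(A)\subseteq U$, and otherwise the bound follows from the minimality of $A$ and Claim~\ref{cl:small}.

The set $I'=(I\sm(A\cup Y))\cup Z$ is independent, has size $s$, and is disjoint from $J$. The other $2s$ vertices form the two independent sets $W\cup A$ and $T^*\sm Z$. The first is contained in $D$, so the second has more than $s$ vertices. Every vertex of $T^*\sm Z$ with a neighbor in $W\cup A$ lies in $C\cup(Z(A)\sm Z)$, and this set has at most $s$ vertices. Choose $J'\subseteq T^*\sm Z$ of size $s$ containing it. Then
\[
I',\qquad J,\qquad J',\qquad W\cup A\cup\bigl(T^*\sm(Z\cup J')\bigr)
\]
is an equitable $4$-coloring of $G$. This contradiction proves Theorem~\ref{thm:four}.\qed

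\section{Equitable $k$-coloring}
We now deduce Theorems~\ref{thm:char} and~\ref{thm:main}. To lower the number of colors, we delete an independent set through a vertex of maximum degree, as Cranston and Mahmoud \cite{CM25} do.

\begin{observation}\label{ob:delete}
Let $v$ be a vertex of maximum degree in $G\in\cP$, and let $I$ be an independent set containing $v$. Then $\alpha_u(G-I)>\frac14|V(G-I)|$ for every vertex $u\notin I$.
\end{observation}
\begin{proof}
The set $N(v)$ is independent and lies in $G-I$, and $u$ has at most one neighbor in it. Hence $\alpha_u(G-I)\ge d(v)$. By \eqref{eq:alpha}, we also have $3\alpha_u(G-I)\ge|V(G-I)|+2-d(v)$. Add these two inequalities.
\end{proof}

\noindent\textbf{Proof of Theorem~\ref{thm:char}.}
Only the sufficiency of \eqref{eq:nec} needs proof. Write $n=ks+r$ with $0\le r<k$. We may assume that $s\ge1$. Let $v$ be a vertex of maximum degree, and let $I$ be an independent set of size $s$ containing $v$. We use induction on $k$.

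Let $k=4$. If $r=0$, apply Theorem~\ref{thm:four}. If $r\in\{2,3\}$, add a new component $K_{4-r}$. The new graph has $4(s+1)$ vertices, each of which lies in an independent set of size $s+1$. Color it by Theorem~\ref{thm:four} and delete the new vertices. They have distinct colors, so the coloring remains equitable.

Suppose that $r=1$. Observation~\ref{ob:delete}, applied to the set $\{v\}$, gives $\alpha_u(G)\ge s+1$ for every $u\ne v$. The degree sum of $G$ is at most $12s$ by \eqref{eq:euler}, so one of the $3s+1$ vertices outside $I$, say $x$, has degree at most $3$. Then $G-x$ satisfies the hypothesis of Theorem~\ref{thm:four}. Color it equitably, and give $x$ a color that is missing from its neighbors.

Now let $k\ge5$. By Observation~\ref{ob:delete}, the graph $G-I$ satisfies \eqref{eq:nec} for $k-1$ colors, so it has an equitable $(k-1)$-coloring. It has $(k-1)s+r$ vertices with $r\le k-1$, so each class has size $s$ or $s+1$. Adding the class $I$ gives an equitable $k$-coloring of $G$.\qed

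\medskip
\noindent\textbf{Proof of Theorem~\ref{thm:main}.}
Let $G$ have $n$ vertices, and let $v$ be one of them. Since $\delta(G)\ge2$ and $g(G)\ge6$, at least $d(v)$ vertices are at distance two from $v$, and together with $v$ they form an independent set. Thus $\alpha_v(G)\ge d(v)+1$. Adding \eqref{eq:alpha} gives $4\alpha_v(G)\ge n+3$. So \eqref{eq:nec} holds for every $k\ge4$, and Theorem~\ref{thm:char} applies.\qed

\begin{thebibliography}{99}

\bibitem{AS04} A.~A. Ageev and M.~I. Sviridenko, Pipage rounding: a new method of constructing algorithms with proven performance guarantee, \emph{J. Comb. Optim.} 8 (2004), 307--328.

\bibitem{Chang09} G.~J. Chang, A note on equitable colorings of forests, \emph{European J. Combin.} 30 (2009), 809--812.

\bibitem{CL94} B.-L. Chen and K.-W. Lih, Equitable coloring of trees, \emph{J. Combin. Theory Ser. B} 61 (1994), 83--87.

\bibitem{CLW94} B.-L. Chen, K.-W. Lih and P.-L. Wu, Equitable coloring and the maximum degree, \emph{European J. Combin.} 15 (1994), 443--447.

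\bibitem{CM25} D.~W. Cranston and R. Mahmoud, Equitably coloring planar and outerplanar graphs, arXiv:2509.16123 (2025).

\bibitem{CLNWY17} E. Cs\'oka, I. Lo, S. Norin, H. Wu and L. Yepremyan, The extremal function for disconnected minors, \emph{J. Combin. Theory Ser. B} 126 (2017), 162--174.

\bibitem{HS70} A. Hajnal and E. Szemer\'edi, Proof of a conjecture of P. Erd\H{o}s, in \emph{Combinatorial Theory and its Applications, II}, North-Holland, Amsterdam, 1970, 601--623.

\bibitem{KYY26} K. Kawarabayashi, H. Yoneda and M. Yoneda, The balanced four-color theorem, arXiv:2607.13025 (2026).

\bibitem{KK08} H.~A. Kierstead and A.~V. Kostochka, A short proof of the Hajnal--Szemer\'edi theorem on equitable colouring, \emph{Combin. Probab. Comput.} 17 (2008), 265--270.

\bibitem{KKX24} H.~A. Kierstead, A. Kostochka and Z. Xiang, Equitable list coloring of sparse graphs, arXiv:2411.08372 (2024).

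\bibitem{LSSY} R. Luo, J.-S. Sereni, D.~C. Stephens and G. Yu, Equitable coloring of sparse planar graphs, \emph{SIAM J. Discrete Math.} 24 (2010), 1572--1583; arXiv:1611.06031.

\bibitem{MTK94} D. Miyata, S. Tokunaga and A. Kaneko, Equitable colorings of trees, manuscript (1994).

\bibitem{Pel04} M.~J. Pelsmajer, Equitable list-coloring for graphs of maximum degree 3, \emph{J. Graph Theory} 47 (2004), 1--8.

\bibitem{WW08} J.-L. Wu and P. Wang, Equitable coloring planar graphs with large girth, \emph{Discrete Math.} 308 (2008), 985--990.

\bibitem{CLWproof} \emph{A proof of the Chen--Lih--Wu conjecture on equitable coloring}, preprint, arXiv:2612.18726 (2026).

\end{thebibliography}

\end{document}
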